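\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}\newcommand{\Pe}{\bar P_e}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{The Minimax Decoder Relative to a Family of Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Merhav's framework for universal decoding, one decoder competes, over every channel, with the best member of a given family of metrics. Elkayam and Feder bounded the multiplicative penalty of their Generalized Minimum Error Test (GMET) and obtained a sufficient condition for its optimality. We give an exact formula for the smallest penalty of any decoder, valid for every family, prior and code size. It yields a necessary and sufficient condition for universal decoding, and a decoder that is optimal whenever any decoder is. This decoder corrects the GMET by one offset function per metric. Without the offsets, the GMET can lose an exponential factor where a factor of $2$ is achievable. For constant composition codes over discrete memoryless channels we show that the minimax penalty is $\Theta(n^{(d-1)/2})$, where $d=(|\cX|-1)(|\cY|-1)$. We also find the thresholds for finite state metrics and for Markov metrics.
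\end{abstract}

\section{Introduction}

A receiver that does not know the channel cannot apply the maximum likelihood (ML) rule, but it can often match its error exponent. For discrete memoryless channels (DMCs) this is done by the maximum mutual information decoder \cite{goppa,ck}. Ziv \cite{ziv} treated finite state channels, and Feder and Lapidoth \cite{fl} treated separable families by merging decoders.

In \cite{merhav} Merhav let the channel be arbitrary and restricted the competitors to a family of metrics. His decoder loses a factor of the order of the number of classes of words that the family cannot tell apart. In \cite{ef14} Elkayam and Feder introduced the GMET, which scores a word by its smallest pairwise error probability over the family. Their main theorem bounds its loss by a redundancy $K_n$, which they control for ``normal'' priors. In \cite{ef26} they remove normality by clipping the score. They obtain the factor $|\Theta_n|(1+n^2)$ for a family of $|\Theta_n|$ metrics, up to a negligible additive term, and show that the rule is asymptotically minimax. The conditions for universality in these works are sufficient ones. They leave open which families admit a universal decoder, and what the least penalty is.

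We answer both questions, measuring the penalty by the worst ratio of error probabilities as in the competitive minimax approach \cite{fm}.
\begin{itemize}
\item Theorem~\ref{th:main} gives the minimax penalty exactly, over all decoders, with no assumption on the family or the prior.
\item Theorem~\ref{th:gmet} replaces $K_n$ by the best possible constant, and shows that the GMET is minimax up to a factor of $2$ under a symmetry condition. Example~\ref{ex:fail} shows that in general it is not even optimal in the exponent.
\item Theorem~\ref{th:dmc} finds the order $n^{(d-1)/2}$ of the penalty for DMCs. Counting types gives $O(n^d)$, and $K_n$ is at least of order $n^{(d+1)/2}$. The converse uses memoryless channels only.
\item Theorem~\ref{th:mem} finds the exact amount of memory that the metrics may have.
\end{itemize}

Several tools are borrowed. Lemmas~\ref{lem:border} and~\ref{lem:real} adapt Border's theorem on reduced form auctions \cite{border} and its majorization form \cite{hr}, with codewords in place of bidders. Theorem~\ref{th:gmet}(c) is the analogue of the relation between the disagreement coefficient and the star number in active learning \cite{hy}. Reflecting a neighborhood to lower bound a pairwise error probability, as in the Appendix, was used for Gaussian channels in \cite{efmimo}. The exponent $(d-1)/2$ has a counterpart in the third order rate of universal compression \cite{ks}.

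\section{Notation}

Logarithms are natural. The alphabets $\cX,\cY$ are standard Borel spaces, $\bx\in\cX^n$ and $\by\in\cY^n$ are words, and capital letters are random. Sets, metrics and kernels are Borel. The index $n$ is usually dropped. A positive sequence is \emph{subexponential} if it equals $e^{o(n)}$. The letters $c,C$ stand for positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Preliminaries}

A random code has $M\ge2$ codewords $\bX(1),\dots,\bX(M)$, drawn independently from a prior $Q$. At rate $R>0$ we take $M=\lceil e^{nR}\rceil$. A \textbf{decoder} $\cD$ is any rule, possibly randomized, that sees the codebook and $\by$ and either names a message or declares an error. Holding $\by$ fixed, put
\[
e_\cD(\bx,\by)=\frac1M\sum_{i=1}^M\Pr\{\cD\ne i\mid \bX(i)=\bx\}.
\]
The average error probability over a channel $W$ is $\Pe(\cD,W)=\E\,e_\cD(\bX,\bY)$, where $(\bX,\bY)\sim Q\times W$.

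A \textbf{metric} $m:\cX^n\times\cY^n\to[-\infty,\infty]$ defines the decoder that selects the highest score. As in \cite{ef14}, ties count as errors; breaking them at random would at most halve the error probability. Thus $e_m=\psi(p_m)$, where
\[
p_m(\bx,\by)=Q\{m(\bX,\by)\ge m(\bx,\by)\},\qquad \psi(t)=1-(1-t)^{M-1}.
\]
The function $\psi$ is concave and strictly increasing on $[0,1]$. We use the standard facts
\begin{equation}\label{eq:facts}
Q\{p_m(\bX,\by)\le t\}\le t,\qquad
\tfrac12\min\{1,(M-1)t\}\le\psi(t)\le (M-1)t .
\end{equation}
Fix a nonempty family $\cM=\{m_\theta:\theta\in\Theta\}$, and abbreviate $p_\theta=p_{m_\theta}$ and $e_\theta=e_{m_\theta}$.

\begin{definition}
The \textbf{penalty} $\rho(\cD)$ is the least $\rho$ such that $\Pe(\cD,W)\le\rho\,\Pe(m_\theta,W)$ for all $\theta$ and all channels $W$. It is $\infty$ if there is no such number. The \textbf{minimax penalty} is $\rho^*=\inf_\cD\rho(\cD)$. A sequence of decoders is \textbf{optimal} if its penalty is subexponential.
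\end{definition}

This is the notion of optimality in \cite{ef14}, since the channel may be chosen separately for each $n$. A channel with constant output shows that $\rho^*\ge1/2$.

The next two lemmas describe the functions $e_\cD$ that decoders can realize. Let
\begin{equation}\label{eq:phi}
\varphi(\alpha)=\int_0^\alpha\psi(t)\,dt=\alpha-\frac{1-(1-\alpha)^M}{M}\ \ge\ \frac{\alpha\,\psi(\alpha)}2,
\end{equation}
where the inequality is due to concavity. The \textbf{cost} of a function $v(\bx,\by)\ge0$ is
\[
\Gamma(v)=\sup_{\by}\ \sup_{A:\,Q(A)>0}\ \frac{\varphi(Q(A))}{\int_A v(\bx,\by)\,Q(d\bx)}.
\]

\begin{lemma}\label{lem:border}
Every decoder satisfies $\int_A e_\cD(\bx,\by)\,Q(d\bx)\ge\varphi(Q(A))$ for all $\by$ and $A$. That is, $\Gamma(e_\cD)\le1$.
\end{lemma}
\begin{proof}
Fix $\by$ and draw the codebook. The probability that $\cD$ names a codeword lying in $A$ is $M\int_A(1-e_\cD)\,dQ$. It is at most $1-(1-Q(A))^M$, the probability that such a codeword exists.
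\end{proof}

\begin{lemma}\label{lem:real}
Let $v\ge0$, let $v(\cdot,\by)$ be $Q$-integrable for every $\by$, and let $\gamma=\Gamma(v)<\infty$. Then:
\begin{enumerate}
\item[(a)] The metric $-v$ satisfies $e_{-v}\le2\gamma v$ everywhere.
\item[(b)] Some randomized decoder satisfies $e_\cD\le\gamma v$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $A=\{\bx':v(\bx',\by)\le v(\bx,\by)\}$ and $\alpha=Q(A)$, so that $e_{-v}(\bx,\by)=\psi(\alpha)$. We may assume $\alpha>0$. Then
\[
\tfrac12\alpha\psi(\alpha)\le\varphi(\alpha)\le\gamma\int_Av\,dQ\le\gamma\,\alpha\,v(\bx,\by).
\]

(b) Fix $\by$. Put $\xi=\gamma v(\bX,\by)$ with $\bX\sim Q$, and $\omega=\psi(T)$ with $T$ uniform on $[0,1]$. For real $\tau$ and $\alpha=\Pr\{\xi<\tau\}$,
\[
\E(\tau-\xi)_+\le\tau\alpha-\varphi(\alpha)=\int_0^\alpha(\tau-\psi(t))\,dt\le\E(\tau-\omega)_+ .
\]
By Strassen's theorem, integrable variables that satisfy these inequalities for all $\tau$ can be coupled so that $\E[\omega\mid\xi]\le\xi$. When their laws depend measurably on a parameter, here $\by$, so can the coupling \cite[Theorem 1.3(ii), applied to $-\xi,-\omega$]{lv}.

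Let $G(\cdot\mid\xi,\by)$ be the resulting conditional law of $\omega$ on $[0,1]$. Wherever its mean exceeds $\xi$, replace it by the unit mass at $0$. For each $\by$ this affects only a null set of values of $\xi$.

The decoder gives codeword $i$ an independent score drawn from $G(\cdot\mid\gamma v(\bX(i),\by),\by)$, and selects the smallest score. The competing scores are independent copies of $\psi(T)$. So a codeword with score $w$ loses with probability $\psi(\psi^{-1}(w))=w$. Hence $e_\cD(\bx,\by)$ is the mean of $G(\cdot\mid\gamma v(\bx,\by),\by)$, which is at most $\gamma v(\bx,\by)$.
\end{proof}

\section{The minimax decoder}

The GMET protects every pair $(\bx,\by)$ on which some metric does well. This is more than is needed. A channel must produce an output for every input, so a decoder may fall behind a metric on some inputs if it gains on the others. The following definition allows such trades.

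\begin{definition}
An \textbf{offset} is a $Q$-integrable function $s:\cX^n\to\mathbb R$ with $\E_Q\,s(\bX)\le0$. A function $v\ge0$ is an \textbf{envelope} of $\cM$ if for every $\theta$ there is an offset $s_\theta$ such that
\begin{equation}\label{eq:env}
v(\bx,\by)\le e_\theta(\bx,\by)+s_\theta(\bx)\qquad\text{for all }\bx,\by .
\end{equation}
The \textbf{minimax redundancy} is $\Gamma^*=\inf\{\Gamma(v):v\text{ is an envelope}\}$.
\end{definition}

For finite alphabets it suffices to consider $v=\min_\theta(e_\theta+s_\theta)$. The metric $-v$ then selects the codeword that minimizes
\[
\min_\theta\,[\,\psi(p_\theta(\bx,\by))+s_\theta(\bx)\,].
\]
With zero offsets this is the GMET.

\subsection{The exact penalty}

\begin{theorem}\label{th:main}
For every family, every prior and every $M\ge2$,
\[
\rho^*=\Gamma^* .
\]
For every envelope $v$, some randomized decoder has penalty at most $\Gamma(v)$, and the metric $-v$ has penalty at most $2\Gamma(v)$. In particular, a sequence of families admits an optimal universal decoder if and only if $\Gamma^*_n$ is subexponential, and in that case it admits an optimal metric.
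\end{theorem}
\begin{proof}
Let $v$ be an envelope of finite cost. The input has law $Q$ whatever the channel is. So \eqref{eq:env} gives $\E\,v(\bX,\bY)\le\Pe(m_\theta,W)$ for all $\theta$ and $W$. It also shows that $v(\cdot,\by)$ is integrable. Lemma~\ref{lem:real} now gives both upper bounds.

Conversely, let $\cD$ have finite penalty $\rho$, and put
\[
v=e_\cD/\rho,\qquad s_\theta(\bx)=\sup_\by\,[\,v(\bx,\by)-e_\theta(\bx,\by)\,]\in[-1,2].
\]
Then \eqref{eq:env} holds. Given $\epsilon>0$, choose $\by(\bx)$ that attains the supremum to within $\epsilon$. Let $W$ be the deterministic channel $\bx\mapsto\by(\bx)$. Then
\[
\E_Q\,s_\theta(\bX)-\epsilon\le\Pe(\cD,W)/\rho-\Pe(m_\theta,W)\le0 .
\]
So $s_\theta$ is an offset and $v$ is an envelope. By Lemma~\ref{lem:border}, $\Gamma(v)\le\rho$.

For uncountable alphabets we must check measurability. The supremum over $\by$ of a bounded Borel function is universally measurable, and has a universally measurable $\epsilon$-maximizer \cite[Propositions 7.47 and 7.50]{bs}. Both become Borel after a change on a $Q$-null set. On that set we put $s_\theta=2$, which preserves \eqref{eq:env}.
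\end{proof}

The offsets depend on $M$. This dependence can be removed at a cost of $O(\log^2M)$, which is polynomial in $n$.

\begin{corollary}
There is one metric $u$ such that, for every $M\ge2$ and $k=\lceil\log_2M\rceil$, its penalty satisfies $\rho_M(u)\le9k(k+1)\rho_M^*$. Thus a single sequence of metrics is optimal at every rate at which any decoder is optimal.
\end{corollary}
\begin{proof}
For $2^{k-1}<M\le2^k$ we have $\psi_M\le\psi_{2^k}\le2\psi_M$. So the penalties of a metric at $M$ and at $2^k$ differ by a factor of at most $2$. Choose $u_k$ whose penalty at $2^k$ is within a factor $9/8$ of the infimum over metrics. By Theorem~\ref{th:main}, $\rho_M(u_k)\le2\cdot\frac98\cdot2\cdot2\rho_M^*=9\rho_M^*$.

Let $w=\inf_k k(k+1)p_{u_k}$ and $u=-w$. By \eqref{eq:facts} and the union bound, $Q\{w(\bX,\by)\le t\}\le t$. Hence $p_u\le w\le k(k+1)p_{u_k}$, and concavity of $\psi$ gives $e_u\le k(k+1)e_{u_k}$.
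\end{proof}

\subsection{When the GMET suffices}

Let $p_*=\inf_\theta p_\theta$. In this subsection we assume that $p_*$ is Borel, as it is for countable families and for finite alphabets. The GMET is the metric $U=-\frac1n\log p_*$. Theorem~1 of \cite{ef14} states that $p_U\le K_n\,p_\theta$, where $K_n=\sup_\by\E_Q[1/p_*(\bX,\by)]$. Define
\[
L=\sup_{\by,\ 0<t\le1}\frac{Q\{p_*(\bX,\by)\le t\}}{t},\qquad
L_M=\sup_{\by,\ 0<t\le1}\frac{\psi(Q\{p_*(\bX,\by)\le t\})}{\psi(t)} .
\]

\begin{theorem}\label{th:gmet}
\mbox{}
\begin{enumerate}
\item[(a)] We have $p_U\le L\,p_\theta$ for all $\theta$, and no metric satisfies this with a smaller constant. Moreover, $\rho(U)\le L_M\le L\le K_n$.
\item[(b)] Suppose that a compact metrizable group acts measurably on $\cX^n$ and $\cY^n$, transitively on a set of inputs of full $Q$-measure, and preserves $Q$ and every $m_\theta$. Then $\rho^*=\Gamma(\psi(p_*))$ and
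\[
L_M/2\le\rho^*\le\rho(U)\le L_M .
\]
\item[(c)] For finite alphabets, let $\sigma$ be the largest number of words $\bx_1,\dots,\bx_\sigma$ for which there are $\by$ and $\theta_1,\dots,\theta_\sigma$ with $m_{\theta_i}(\bx_i,\by)>m_{\theta_i}(\bx_j,\by)$ whenever $j\ne i$. Then $\max_QL=\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We have $p_U(\bx,\by)=Q\{p_*(\bX,\by)\le p_*(\bx,\by)\}$. Hence $p_U\le Lp_*$ and $e_U\le L_M\psi(p_*)$. Where $p_*=0$, these follow by letting $t\downarrow0$ in the definitions. Concavity gives $L_M\le L$, and Markov's inequality gives $L\le K_n$. If a metric $u$ has $p_u\le\lambda p_\theta$ for all $\theta$, then $\{p_*\le t\}\subset\{p_u\le\lambda t\}$. So $L\le\lambda$ by \eqref{eq:facts}.

(b) Restrict the inputs to the orbit of full measure. Given an envelope $v$, let $\bar v(\bx,\by)=\int v(g\bx,g\by)\,dg$, where $dg$ is Haar measure. Invariance of $Q$ gives $\Gamma(\bar v)\le\Gamma(v)$. By transitivity, $\int s_\theta(g\bx)\,dg=\E_Q\,s_\theta(\bX)\le0$. Since $e_\theta$ is invariant, $\bar v\le\inf_\theta e_\theta=\psi(p_*)$. So $\Gamma(\psi(p_*))\le\Gamma(v)$. As $\psi(p_*)$ is itself an envelope, Theorem~\ref{th:main} gives $\rho^*=\Gamma(\psi(p_*))$. Taking $A=\{p_*(\cdot,\by)\le t\}$ and using \eqref{eq:phi} shows that this is at least $L_M/2$.

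(c) The set $\{p_*(\cdot,\by)\le t\}$ is a union of upper level sets of metrics, each of probability at most $t$. In a minimal subcover, every set contains a word that lies in no other. These words satisfy the definition of $\sigma$, so the subcover has at most $\sigma$ sets. Hence $L\le\sigma$. The uniform prior on $\bx_1,\dots,\bx_\sigma$ gives equality.
\end{proof}

\subsection{The offsets cannot be omitted}

\begin{example}\label{ex:fail}
Let $\cX=\cY=\mathbb Z_q$, let $Q$ be uniform, and let $R<\log q$. For a word $\bz$, let $\cM_\bz$ consist of the metric $\ind{\bx=\by+\bz}$ and all the metrics $\ind{\bx=\bx_0}$, $\bx_0\in\cX^n$. Each of the latter has error probability at least $1/2$ on every channel. So the metric $\ind{\bx=\by+\bz}$ has penalty at most $2$.

On the other hand, $p_*\equiv q^{-n}$. The GMET is therefore constant, and errs with probability at least $1/2$ however ties are broken. On the channel $\by=\bx-\bz$ the best metric errs with probability at most $Mq^{-n}$. The penalty of the GMET is at least $q^n/(2M)$, which is exponential.

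Now let $\cM'=\{\ind{\bx=\by+\bz}:\bz\in\cX^n\}$. The uniform mixture of the channels $\by=\bx-\bz$ has an output independent of its input. Hence $\rho^*\ge q^n/(2M)$ for $\cM'$. Yet for every $\by$, the set of functions $\{m_\theta(\cdot,\by)\}$ is the same for $\cM'$ and for every $\cM_\bz$. Thus no quantity computed from these sets alone, such as $K_n$ or $L$, can decide whether an optimal decoder exists. A decoder built from these sets alone is the same for every $\bz$, so it fails on some $\cM_\bz$.
\end{example}

\section{Examples}

\subsection{Discrete memoryless channels}

Let $|\cX|=a\ge2$, $|\cY|=b\ge2$ and $d=(a-1)(b-1)$. Let $Q$ be uniform on the words of composition $P_n$. The family consists of all additive metrics $\sum_{i}\theta(x_i,y_i)$ with $\theta\in\mathbb R^{a\times b}$. It attains the ML error probability of every DMC, since $\log0$ may be replaced by a large negative number.

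\begin{theorem}\label{th:dmc}
\mbox{}
\begin{enumerate}
\item[(a)] For all $n$ and $P_n$ we have $L\le Cn^{(d-1)/2}$, where $C$ depends only on $a,b$.
\item[(b)] Let $P_n\to P$, where $P$ has positive entries. Let $0<R<\max_WI(P,W)$ and $2\le M\le\lceil e^{nR}\rceil$. There is $c>0$ such that, for all large $n$ and every decoder $\cD$, some DMC $W$ has
\[
\Pe(\cD,W)\ge c\,n^{(d-1)/2}\,\Pe(\mathrm{ML},W).
\]
Also, $K_n\ge c\,n^{(d+1)/2}$.
\end{enumerate}
Under the assumptions of (b), therefore, $\rho^*\asymp n^{(d-1)/2}$, and the GMET attains this order.
\end{theorem}

The proof is given in the Appendix. The rates in (b) are all those below the largest mutual information that a DMC can have with input $P$.

\subsection{Finite state and Markov metrics}

An $S$-state metric has the form $\sum_i\theta(s_i,x_i,y_i)$, where $s_i=g(s_{i-1},x_i,y_i)$ takes $S$ values and $s_0$ is fixed. Both $g$ and $\theta$ are arbitrary. A Markov metric of order $k$ has the form $\sum_i\theta(x_{i-k}^i,y_{i-k}^i)$, where letters with nonpositive index are $0$. In \cite{ef14} the GMET is shown to be optimal with $n^\alpha$ states for $\alpha<1$, and to fail with $n$ states. The counting bound there also gives the ``if'' part of (a) below. The main point here is the converses, which hold for all decoders.

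\begin{theorem}\label{th:mem}
Let $\cX=\cY=\mathbb Z_q$ with $q\ge2$, let $Q$ be uniform, and let $0<R<\log q$.
\begin{enumerate}
\item[(a)] The $S_n$-state metrics admit an optimal decoder if and only if $S_n=o(n/\log n)$.
\item[(b)] The Markov metrics of order $k_n$ admit an optimal decoder if and only if $q^{2k_n}=o(n)$.
\end{enumerate}
Under these conditions the GMET is optimal for every prior and every rate.
\end{theorem}

Both converses use the following lemma.

\begin{lemma}\label{lem:ent}
In the setting of Theorem~\ref{th:mem}, let $(m_h,W_h)$ be finitely many pairs with $m_h\in\cM$, such that $p_{m_h}(\bX,\bY)\le\beta q^{-n}$ almost surely under $W_h$. Suppose that $H(\bY|\bX)\ge2\tau+\log2$, with $\tau>0$, when $h$ is uniform and independent of $\bX$. Then
\[
\rho^*\ge\frac{\tau}{4n\log q}\cdot\frac{\min\{e^\tau,\,q^n/M\}}{\beta}.
\]
\end{lemma}
\begin{proof}
Fix $\cD$. Put $\epsilon=\frac12\psi(e^\tau q^{-n})$ and $A_\by=\{\bx:e_\cD(\bx,\by)<\epsilon\}$. Lemma~\ref{lem:border} and \eqref{eq:phi} give $|A_\by|<e^\tau$. Since $\bX$ is uniform, $H(\bY)\le H(\bX)$, so $H(\bY|\bX)\le H(\bX|\bY)$. By Fano's inequality for lists,
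\[
2\tau+\log2\le H(\bX|\bY)\le\log2+\tau+\Pr\{\bX\notin A_\bY\}\,n\log q .
\]
So the average of $\Pe(\cD,W_h)$ over $h$ is at least $\epsilon\tau/(n\log q)$. Each $\Pe(m_h,W_h)$ is at most $(M-1)\beta q^{-n}$. Now apply \eqref{eq:facts} to $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mem}]
\emph{Sufficiency.} We use Theorem~\ref{th:gmet}(a),(c). Given $g$ and $\by$, two words with the same counts of the triples $(s_i,x_i,y_i)$ tie for every $\theta$. Hence $\sigma\le S^{Sq^2}(n+1)^{Sq^2}$. For Markov metrics we similarly get $\sigma\le\binom{n+E}{E}\le(e+en/E)^E$, with $E=q^{2k+2}$. Both bounds are subexponential under the stated conditions.

\emph{Necessity in (a).} Suppose that $S_n\ge\delta n/\log n$ for infinitely many $n$, and consider large such $n$. Let $k$ be the largest integer with $3q^{k+1}\le S_n$ and $2kq^k\le n$. Then $kq^k\ge cn$.

For a function $h:\mathbb Z_q^k\to\mathbb Z_q^k$, the channel $W_h$ cuts $\bx$ into blocks $(u,u')$ of $k+k$ letters and outputs $(u,u'+h(u))$. An incomplete last block is treated by the same rule and truncated. A machine that reads $\by$ can produce the added letters. In the first half of a block it stores the prefix of $u$ read so far. In the second half it stores the unused suffix of $h(u)$. It also stores the letter just added, which is $0$ in the first half. This takes fewer than $(q^k+2q^k)q\le S_n$ states.

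Let $m_h$ be minus the number of positions at which $y_i-x_i$ differs from the added letter. Given $\by$, it vanishes only at the transmitted word, so $\beta=1$. There are at least $q^k$ complete blocks. The expected number of distinct words $u$ among them is therefore at least $(1-1/e)q^k$. Each reveals an independent uniform word $h(u)$. So $H(\bY|\bX)\ge(1-1/e)q^kk\log q\ge cn$, and Lemma~\ref{lem:ent} gives an exponential penalty.

\emph{Necessity in (b).} Suppose that $q^{2k_n}\ge\delta n$ for infinitely many $n$, and consider large such $n$. Let $k\le k_n$ be largest with $q^{2k}\le n$. Then $q^{2k}\ge cn$. Write $z_i=y_i-x_i$. The \emph{context} $\kappa_i=(x_{i-k+1}^{i-1},z_{i-k+1}^{i-1})$ takes $E'=q^{2k-2}$ values. For a function $h$ from contexts to $\mathbb Z_q$, let $m_h$ be minus the number of positions that violate
\begin{equation}\label{eq:rule}
z_i=z_{i-k}+h(\kappa_i).
\end{equation}
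This is a Markov metric of order $k$. Fix an integer $J\ge2$ and cut time into blocks of length $Jk$. The channel $W_h$ draws $z_i$ uniformly and independently in the first $k$ positions of each block. In the other positions, called \emph{active}, it follows \eqref{eq:rule}.

For fixed $\by$, the map $\bx\mapsto(z_i-z_{i-k}-h(\kappa_i))_{i\le n}$ is a bijection, as one sees by solving for $x_1,x_2,\dots$ in turn. The transmitted word has at most $n/J+k$ violations. So we may take $\beta$ to be the size of a Hamming ball of that radius. For large $n$, $\beta\le e^{n\epsilon_J}$, where $\epsilon_J\to0$ as $J\to\infty$.

Condition on $h$ and on the earlier blocks. After the first $k$ positions of a block, the last $k$ pairs $(x_j,z_j)$ are uniform. An active step preserves this, because $x_i$ is fresh and $z_{i-k}$ is uniform given $\kappa_i$. Thus every active context is uniform and independent of the earlier blocks. Two active contexts in the same block agree with probability at most $q^{1-k}$, since their input parts must agree.

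Consider the first $\lfloor E'/4\rfloor$ active positions. Each has a context not seen at an earlier active position with probability at least $\frac34-Jkq^{1-k}\ge\frac12$. At such a position, when $h$ is uniform, $z_i$ is uniform given $\bx$ and $z_1^{i-1}$. Hence $H(\bY|\bX)\ge\frac12\lfloor E'/4\rfloor\log q\ge cn$, with $c$ independent of $J$. For large $J$, Lemma~\ref{lem:ent} gives an exponential penalty.
\end{proof}

\section{Summary and conclusions}

The least penalty of universal decoding relative to a family of metrics equals the least cost of an envelope of the family. This determines when an optimal universal decoder exists and how to build one. The formula is variational, and Example~\ref{ex:fail} rules out any formula that uses only the set of metrics available at each output. Under symmetry the offsets vanish and the formula is explicit. For DMCs we have found the order of the penalty for constant composition codes. We have not determined the leading constant, or the order for other ensembles.

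\appendix[Proof of Theorem~\ref{th:dmc}]

A pair $(\bx,\by)$ has a \emph{table} $N=(N_{ij})$ of joint counts, with row sums $r_i=nP_n(i)$ and column sums $N_{\cdot j}$. Given $\by$, the table of $(\bX,\by)$ with $\bX\sim Q$ has the law
\[
\pi(N)=\frac{\prod_ir_i!\,\prod_jN_{\cdot j}!}{n!\,\prod_{i,j}N_{ij}!}
\]
on the set $\cT$ of nonnegative integer tables with the given margins.

\subsection{The upper bound}

Constants here depend only on $a,b$. Fix $\by$ and $0<t<1$. In the $d$-dimensional affine space of real tables with the given margins, remove all closed half-spaces of $\pi$-mass at most $t$. What remains is a convex set $\cC$. The tables with $p_*\le t$ form the set $B=\cT\setminus\cC$. We must show that $\pi(B)\le Cn^{(d-1)/2}t$. We divide $\cT$ into cells, show that each cell contributes $O(t)$, and show that only $O(n^{(d-1)/2})$ cells matter.

\emph{Cells.} View the positions $(i,j)$ as edges of the complete bipartite graph. Given a spanning tree $T$, each of the $d$ edges $f\notin T$ closes a cycle. Let $\chi_f$ be the table with alternating entries $\pm1$ on that cycle, $+1$ at $f$, and $0$ elsewhere. A table $z$ with zero margins equals $\sum_{f\notin T}z_f\chi_f$. So the entries outside $T$ serve as coordinates.

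Assign to each $N\in\cT$ a spanning tree $T(N)$ of maximum weight, with the $N_e$ as weights. Then
\begin{equation}\label{eq:tree}
N_e\ge N_f\quad\text{whenever $f\notin T(N)$ and $e$ lies on the cycle of $f$.}
\end{equation}
A \emph{cell} is the set of $N\in\cT$ with a given tree $T(N)=T$ and given values $k_f=\lfloor\sqrt{N_f}\rfloor$, $f\notin T$.

For integers $u\ge0$ and $u+w\ge0$ with $|w|\le2d\sqrt u$, we have $\log(u+w)!-\log u!=w\log(u+1)+O(1)$. Suppose that $N,N+z\in\cT$ and $|z_f|\le2\sqrt{N_f}$ for all $f\notin T(N)$. By \eqref{eq:tree}, $|z_e|\le2d\sqrt{N_e}$ for every $e$. Therefore
\begin{equation}\label{eq:local}
\pi(N+z)\asymp\pi(N)\,e^{\ell_N(z)},\qquad\text{where }\ \ell_N(z)=-\sum_ez_e\log(N_e+1).
\end{equation}

\emph{Step 1: every cell $Z$ has $\pi(B\cap Z)\le Ct$.} Let $N$ maximize $\pi$ on $B\cap Z$. Let $F$ be the set of integer tables $z$ with zero margins such that $|\ell_N(z)|\le1$ and $|z_f|\le\sqrt{N_f}/d$ for all $f\notin T$. By \eqref{eq:tree}, each $z\in F$ has $|z_e|\le\sqrt{N_e}\le N_e$, so $N+z\in\cT$. Since $F=-F$, any closed half-space containing $N$ contains at least half of $N+F$. One such half-space has mass at most $t$, so \eqref{eq:local} gives $|F|\,\pi(N)\le Ct$.

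In $Z$ the coordinate $f$ ranges over at most $2k_f+1$ consecutive integers. Split them into at most $2d$ intervals of diameter at most $k_f/d$. This splits $Z$ into at most $(2d)^d$ pieces. Two tables $N'$ in the same piece, with $\ell_N(N'-N)$ in the same unit interval, differ by an element of $F$. So each unit interval accounts for at most $(2d)^d|F|$ tables of $Z$. For $N'\in B\cap Z$, maximality and \eqref{eq:local} give $\ell_N(N'-N)\le C$. Summing a geometric series over the unit intervals gives $\pi(B\cap Z)\le C|F|\,\pi(N)\le Ct$.

\emph{Step 2: reduction to exceptional tables.} Let $\nu$ be the number of spanning trees. For each tree $T$ fix one edge $f\notin T$. For $N$ with $T(N)=T$ put
\[
g(N)=k_f\,\ell_N(\chi_f),\qquad N^+=N+\operatorname{sgn}(g(N))\,k_f\chi_f .
\]
By \eqref{eq:tree} we have $N^+\in\cT$, and by \eqref{eq:local} we have $\pi(N^+)\ge ce^{|g(N)|}\pi(N)$. The maps $u\mapsto u\pm\lfloor\sqrt u\rfloor$ are at most two-to-one. So $N\mapsto N^+$ is at most $4\nu$-to-one on $\{g\ne0\}$.

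Choose a constant $\Lambda>0$ such that $|g(N)|\ge\Lambda$ implies $\pi(N^+)\ge8\nu\,\pi(N)$. The tables $N\in B$ with $|g(N)|\ge\Lambda$ and $N^+\in B$ then have total mass at most $\pi(B)/2$. Call the other tables in $B$ \emph{exceptional}. They carry at least half of $\pi(B)$. By Step 1, it remains to show that they meet only $O(n^{(d-1)/2})$ cells. Fix $T$ and its chosen edge $f$.

\emph{Step 3: tables $N\in B$ with $N^+\notin B$.} The segment from $N$ to $N^+$ contains a boundary point of $\cC$. Consider the grid of boxes $\prod_{f'\notin T}[k_{f'}^2,(k_{f'}+1)^2)$ with $0\le k_{f'}\le\sqrt n$. The boundary point lies in the box of $N$ or in an adjacent one. So it suffices to count the boxes that contain boundary points.

Each boundary point $w$ has a nonzero outer normal, which lies in the closed orthant of some sign vector $\varepsilon\in\{\pm1\}^d$. No other boundary point $w'$ can then have $\varepsilon_{f'}(w'_{f'}-w_{f'})>0$ for all $f'\notin T$. Hence, along each diagonal line of box indices in direction $\varepsilon$, at most one box contains a boundary point with a normal in that orthant. The number of boxes is thus at most $2^dd(\sqrt n+1)^{d-1}$.

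\emph{Step 4: tables with $|g(N)|<\Lambda$.} Fix $k_{f'}$ for all $f'\notin T$ other than $f$. There are at most $(\sqrt n+1)^{d-1}$ choices. We claim that only $O(1)$ values of $k_f$ occur for each choice. Let $N,N'$ be two such tables, with values $1\le k<k'$ of $k_f$. Write
\[
N'-N=\Delta\chi_f+z,\qquad\Delta=N'_f-N_f>0 .
\]
Let $\mu_e=\min\{N_e,N'_e\}$. By \eqref{eq:tree} we have $|z_e|\le2d\sqrt{\mu_e}$. For $e$ on the cycle of $f$ we also have $\mu_e\ge k^2$, and $(\chi_f)_e(N'_e-N_e)\ge-|z_e|$. It follows that
\[
(\chi_f)_e\,[\log(N'_e+1)-\log(N_e+1)]\ge-\frac{|z_e|}{\mu_e+1}\ge-\frac{2d}k .
\]
Sum over the cycle, keeping the term $e=f$ exactly:
\[
\frac{2\Lambda}k\ge\ell_N(\chi_f)-\ell_{N'}(\chi_f)\ge\log\frac{N'_f+1}{N_f+1}-\frac Ck .
\]
Thus $k'\le(k+1)e^{C/k}\le k+C'$. This proves the claim, and part (a). \hfill$\square$

\subsection{The lower bound}

Constants may now depend also on $P$ and $R$, and $n$ is large. Choose a joint distribution $V^\circ$ with positive entries, input marginal $P$, and mutual information $I(V^\circ)>R$. For a small fixed $\eta>0$, let $\cU$ be the set of tables with row sums $r_i$ such that $|N_{ij}-nV^\circ_{ij}|\le\eta n$ for all $i$ and all $j<b$. This is a box in $d'=a(b-1)=d+b-1$ integer coordinates, and $|\cU|\asymp n^{d'}$. For tables within $O(n^{2/3})$ of $\cU$, the distribution $N/n$ stays in a fixed compact set on which all entries are positive and $I>R$.

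\emph{The channels.} For each $V$ with $nV\in\cU$ define
\[
W_V(j|i)=\frac{V_{ij}^2}{\zeta_iV_{\cdot j}},\qquad
\iota_V(N)=\sum_{i,j}N_{ij}\log\frac{V_{ij}}{V_{i\cdot}V_{\cdot j}},
\]
where $\zeta_i$ normalizes the row. For fixed margins, the log-likelihood under $W_V$ is $2\iota_V$ plus a constant. So $\iota_V$ is an ML metric for $W_V$; write $p_V(N)$ for its pairwise error probability.

Let $\mu_V$ be the law of the table over the DMC $V_{ij}/V_{i\cdot}$. Over $W_V$ the table has the law
\[
\kappa_V\,e^{\iota_V(N)}\mu_V(N),\qquad\kappa_V=\prod_i(V_{i\cdot}^2/\zeta_i)^{r_i}.
\]
On the compact set, Stirling's formula gives
\begin{equation}\label{eq:stirling}
\pi(N)\asymp n^{-d/2}e^{-nI(N/n)},\qquad
\mu_V(N)\asymp n^{-d'/2}e^{-nD(N/n\|V)} .
\end{equation}
For arbitrary tables the upper bounds hold with larger powers of $n$. Put $\tilde N_{ij}=N_{\cdot j}V_{ij}/V_{\cdot j}$. Then $nI(N/n)-\iota_V(N)=nD(N/n\|\tilde N/n)$. Pinsker's inequality and the chain rule give
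\begin{equation}\label{eq:gap}
\frac{\|N-\tilde N\|_1^2}{2n}\le nI(N/n)-\iota_V(N)\le nD(N/n\|V).
\end{equation}

\emph{The ML decoder.} We claim that
\begin{equation}\label{eq:pep}
e^{\iota_V(N)}p_V(N)\le Cn^{-1/2}\qquad\text{if }\|N-nV\|_1\le n^{2/3}.
\end{equation}
The left side is the sum of $e^{\iota_V(N)-\iota_V(N')}\cdot e^{\iota_V(N')}\pi(N')$ over the tables $N'$ that have the margins of $N$ and satisfy $\iota_V(N')\ge\iota_V(N)$. By \eqref{eq:stirling} and \eqref{eq:gap}, this sum is at most polynomial in $n$ for every $N$. The terms with $\|N'-\tilde N\|_1>n^{2/3}$ contribute $O(e^{-cn^{1/3}})$. For $N$ as in \eqref{eq:pep}, every other term is at most
\[
Cn^{-d/2}\,e^{\iota_V(N)-\iota_V(N')}\,e^{-\|N'-\tilde N\|_1^2/(2n)} .
\]
Use the $d$ coordinates $N'_{ij}$ with $i<a$ and $j<b$. The slopes of $\iota_V$ in these coordinates are $\log[V_{ij}V_{ab}/(V_{ib}V_{aj})]$. They vanish simultaneously only if $I(V)=0$. By compactness, one of them has absolute value at least $c$. The sum over that coordinate is geometric and gives $O(1)$. Each of the other $d-1$ coordinates gives $O(\sqrt n)$. This proves \eqref{eq:pep}.

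The tables with $\|N-nV\|_1>n^{2/3}$ have $\mu_V$-mass $O(e^{-cn^{1/3}})$. Hence
\begin{equation}\label{eq:ml}
\Pe(\mathrm{ML},W_V)\le M\kappa_V\sum_N\mu_V(N)\,e^{\iota_V(N)}p_V(N)\le C\kappa_VMn^{-1/2}.
\end{equation}

\emph{An arbitrary decoder.} Let $\bar e(N)$ be the average of $e_\cD$ over the pairs with table $N$. Let $\rho$ be the largest of the ratios $\Pe(\cD,W_V)/\Pe(\mathrm{ML},W_V)$. Call $N\in\cU$ \emph{near} $nV$ if each of its $d'$ coordinates is within $\sqrt n$ of that of $nV$. For such $N$ we have $nD(N/n\|V)\le C$. By \eqref{eq:stirling} and \eqref{eq:gap},
\[
\Pe(\cD,W_V)\ge c\,\kappa_V\,n^{-d'/2}\sum_{N\text{ near }nV}e^{nI(N/n)}\,\bar e(N).
\]
Combine this with \eqref{eq:ml}, cancel $\kappa_V$, and sum over $nV\in\cU$. Each $N\in\cU$ is near at least $cn^{d'/2}$ points of $\cU$. Therefore
\begin{equation}\label{eq:sum}
C\rho\,M\,n^{d'-1/2}\ge\sum_{N\in\cU}e^{nI(N/n)}\,\bar e(N).
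\end{equation}

Partition $\cU$ according to the column sums and the value $\lambda=\lfloor nI(N/n)\rfloor$. There are at most $Cn^b$ classes. On a class $\cA$ we have $\pi(N)\asymp n^{-d/2}e^{-\lambda}$. Also $\pi(\cA)\le1/M$, because $I$ exceeds $R$ by a fixed amount. Apply Lemma~\ref{lem:border} to the inputs whose table lies in $\cA$, and average over the outputs $\by$ with these column sums. With \eqref{eq:facts} and \eqref{eq:phi}, this gives
\[
\sum_{N\in\cA}\pi(N)\,\bar e(N)\ge\varphi(\pi(\cA))\ge\tfrac18M\pi(\cA)^2 .
\]
So the class contributes at least $cMn^{-d/2}|\cA|^2$ to the right side of \eqref{eq:sum}. By the Cauchy--Schwarz inequality, $\sum_\cA|\cA|^2\ge cn^{2d'-b}$. We conclude that
\[
\rho\ge c\,n^{d'-b-d/2+1/2}=c\,n^{(d-1)/2}.
\]

\emph{The redundancy $K_n$.} For $N\in\cU$, apply \eqref{eq:pep} with $V=N/n$. Together with \eqref{eq:stirling}, it gives $\pi(N)/p_*(N)\ge cn^{(1-d)/2}$. Some vector of column sums is shared by at least $cn^d$ tables of $\cU$. Summing over them gives $K_n\ge cn^{(d+1)/2}$. \hfill$\square$

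\begin{thebibliography}{99}
\bibitem{goppa} V. D. Goppa, ``Nonprobabilistic mutual information without memory,'' \emph{Probl. Control Inform. Theory}, vol.~4, 1975.
\bibitem{ck} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}. Academic Press, 1981.
\bibitem{ziv} J. Ziv, ``Universal decoding for finite-state channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, 1985.
\bibitem{fl} M. Feder and A. Lapidoth, ``Universal decoding for channels with memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, 1998.
\bibitem{merhav} N. Merhav, ``Universal decoding for arbitrary channels relative to a given class of decoding metrics,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{ef14} N. Elkayam and M. Feder, ``A universal decoder relative to a given family of metrics,'' arXiv:1401.6432, 2014.
\bibitem{ef26} N. Elkayam and M. Feder, ``Universal decoding via the pairwise error probability,'' arXiv:2609.27887, 2026.
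\bibitem{fm} M. Feder and N. Merhav, ``Universal composite hypothesis testing: A competitive minimax approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.
\bibitem{border} K. C. Border, ``Implementation of reduced form auctions: A geometric approach,'' \emph{Econometrica}, vol.~59, 1991.
\bibitem{hr} S. Hart and P. J. Reny, ``Implementation of reduced form mechanisms: A simple approach and a new characterization,'' \emph{Econ. Theory Bull.}, vol.~3, 2015.
\bibitem{hy} S. Hanneke and L. Yang, ``Minimax analysis of active learning,'' \emph{J. Mach. Learn. Res.}, vol.~16, 2015.
\bibitem{efmimo} N. Elkayam and M. Feder, ``Universal decoding for Gaussian MIMO--ISI: Spherical ensembles and symmetric neighborhoods,'' arXiv:2611.09383, 2026.
\bibitem{ks} O. Kosut and L. Sankar, ``Asymptotics and non-asymptotics for universal fixed-to-variable source coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
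\bibitem{lv} L. Leskel\"a and M. Vihola, ``Conditional convex orders and measurable martingale couplings,'' \emph{Bernoulli}, vol.~23, 2017; arXiv:1404.0999.
\bibitem{bs} D. P. Bertsekas and S. E. Shreve, \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.
\end{thebibliography}

\end{document}
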